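# Two Berezinskii-Kosterlitz-Thouless transitions in a weakly interacting easy-plane ferromagnetic Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the classical-field model of a two-dimensional ferromagnetic spin-1 Bose gas has separate mass and spin Berezinskii-Kosterlitz-Thouless (BKT) transitions, and we locate both to leading order at weak coupling. The result covers every quadratic Zeeman energy $0<q<q_0$ and spin interactions $0<|g_s|\le g_n/2$. The scaled mass transition temperature is $\mathcal T_n\simeq\pi/[(2-|g_s|/g_n)\ln(1/\tilde g)]$, where $\tilde g=Mg_n/\hbar^2$. The spin transition satisfies $\mathcal T_s/\mathcal T_n\to1-q/q_0$. Between them, mass correlations obey a power-law lower bound while transverse spin correlations decay exponentially. The proof uses no assumption about vortices or an effective phase action.

An easy-plane spin-1 condensate has a gauge angle and a transverse spin angle, and in two dimensions these can lose their order at different temperatures. Kobayashi found two transitions in Monte Carlo simulations [1]. Underwood, Groszek, Yu, Blakie and Williamson mapped the phase diagram with a stochastic Gross-Pitaevskii model and observed $\mathcal T_s\propto1-q/q_0$ [2]. Underwood and Blakie added axial magnetization, estimated $\mathcal T_n$ from the scalar critical density, and described $\mathcal T_s$ by a linear fit [3]. The analytic background is the logarithmic law for a scalar gas [4] and Hartree-Fock theory for the three-dimensional spinor gas [5].

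Rigorous BKT theory covers rotator models [6,7], the lattice $|\phi|^4$ model [8] and diluted rotators [9]. These results do not reach the spinor gas. Its components repel and exchange particles, and near either transition the thermal amplitude fluctuations are as large as the condensate.

Here we derive the weak-coupling phase diagram from the Gibbs measure. To our knowledge this is the first proof of the intermediate phase and of the two transition temperatures. Disorder follows from a random-walk expansion. For order, we condition on the amplitudes and build a coherent network whose nodes are rare points of high density.

***Formalism.*** We use the grand canonical classical-field ensemble of Ref. [2] on a periodic square grid of spacing $\Delta x$, with nearest-neighbour differences as gradients. Measure energy in units of $\mu$, length in $\hbar/\sqrt{2M\mu}$ and density in $\mu/g_n$. Let $\varepsilon$ be the grid spacing in these units and write $\int=\varepsilon^2\sum$. The field $\Psi=(\psi_1,\psi_0,\psi_{-1})$ has law $P\propto e^{-S/h}$, where

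$$S=\int\big(|\nabla\Psi|^2+V\big),\qquad h=2\mathcal T=\frac{2Mg_nk_BT}{\hbar^2\mu},$$

$$\begin{aligned}V&=-n+qn_\perp+\tfrac12n^2-\tfrac\sigma2|\mathbf F|^2\\&=-n+qn_\perp+\tfrac12n^2-\tfrac\sigma2(n_1-n_{-1})^2-\sigma n_0n_\perp-2\sigma\,\mathrm{Re}\,\psi_0^2\psi_1^*\psi_{-1}^*.\end{aligned}\tag{1}$$

Here $n_m=|\psi_m|^2$, $n_\perp=n_1+n_{-1}$, $n=n_0+n_\perp$, $\sigma=|g_s|/g_n$ and $q_0=2\sigma$. The weak-coupling limit is $h\to0$ at fixed thermal density per component,

$$c=\frac h{2\pi}\ln\frac1\varepsilon .$$

We study $G_0(x)=E\,\psi_0(0)\psi_0^*(x)$ and $G_\perp(x)=E\,\mathbf F_\perp(0)\cdot\mathbf F_\perp(x)$. The thermodynamic limit is taken first, along any convergent sequence of tori with an even number of unit blocks per side.

Put $\ell=\ln(1/h)$. Constants $C$ are independent of $h$ and of the volume, and we suppress the rounding of lengths to the grid. A *free field* has weight $\exp(-\int|\nabla\psi|^2/h)$ in a domain with given boundary values.

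***Spin and mass BKT transitions.*** Define

$$c_n=\frac1{4-2\sigma},\qquad c_s=c_n\Big(1-\frac q{q_0}\Big).$$

**Theorem.** *Fix $0<\sigma\le1/2$, $q>0$, $\eta>0$, and $c>0$ different from $c_n$ and $c_s$. The following hold for small $h$, locally uniformly in $c$.*

*(a) $G_0$ decays exponentially if $c>c_n$, and $G_\perp$ decays exponentially if $c>c_s$.*

*(b) Along a lattice axis, $G_0(x)\ge\mathrm{const}\,(1+|x|)^{-\eta}$ if $c<c_n$. The same bound holds for $G_\perp$ if $c<c_s$.*

The rates and prefactors may depend on $h$. We keep $c$ fixed below. The arguments are unchanged if $c$ only converges, which gives the uniformity.

The thresholds come from averaging over thermal noise. For a polynomial $p$, let $p_c(u)=E\,p(u+\xi)$, where the $\xi_m$ are independent complex Gaussians of variance $c$. Wick's rule gives

$$V_c=-\mu_*n+qn_\perp+\tfrac12n^2-\tfrac\sigma2|\mathbf F|^2+\mathrm{const},\qquad\mu_*=1-c/c_n .$$

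Set $W=V_c-\min V_c$ and $\mathcal M=\{W=0\}$. Since $|\mathbf F|^2=n^2-|\psi_0^2-2\psi_1\psi_{-1}|^2$, minimizing at fixed $n$ leaves the strictly convex function $-\mu_*n+n^2/2-(2\sigma n-q)_+^2/8\sigma$. There are three cases.

- For $c>c_n$, $\mathcal M=\{0\}$.
- For $c_s<c<c_n$, $\mathcal M$ is the circle $n_0=\mu_*$, $n_\perp=0$.
- For $c<c_s$, $\mathcal M$ is a torus on which all three components have fixed nonzero modulus.

**Lemma 1.** *Let $\varphi$ be a centred free field, possibly with unit mass, in a region where its variance is $c+o(1)$. Let $u$ be any random field for which the spatial mean of $E(|\nabla u|^2+|u|^4)$ is bounded. If $\deg p\le4$, the averages of $p(\varphi+u)-p_c(u)$ over squares of fixed side tend to zero in mean, over both the field and the square.*

*Proof.* The difference is a sum of terms $Y(\varphi)u^\nu$ with $|\nu|\le3$ and $EY=o(1)$. Replace $u$ by its averages $\bar u$ over squares of side $s$. Hölder's inequality with exponents $(12,4,4,12/5)$, together with $\|u-\bar u\|_2\le Cs\|\nabla u\|_2$, bounds the error by $Cs^{2/3}$. At fixed $s$, the averages of $Y(\varphi)$ vanish in every $L^p$, because the covariance at fixed separation is $O(h)$. ∎

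***Disorder above the transitions.*** To prove (a), we condition on a *passive* field and expand in an *active* doublet $\chi$. The Hermitian $2\times2$ matrix $\mathsf M(x)$ below is read off from Eq. (1).

- For $G_\perp$, the passive field is $\psi_0$, $\chi=(\psi_1,\psi_{-1}^*)$ and $\sigma'=\sigma$. The diagonal of $\mathsf M$ is $q-1+(1-\sigma)(n_0+n_{\pm1})+(1+\sigma)n_{\mp1}$. Its off-diagonal entry is $-\sigma\psi_0^2$.
- For $G_0$, the passive field is $\psi_{\pm1}$, $\chi=(\psi_0,\psi_0^*)$ and $\sigma'=0$. The diagonal is $-1+n_0+(1-\sigma)n_\perp$. The off-diagonal entry is $-2\sigma\psi_1\psi_{-1}$.

In both cases $\mathsf M\ge-1$, because $\sigma\le1/2$.

Let $[f]$ denote averaging over squares of side $s$, and put $\mu_+=\max(\mu_*,0)$. A unit block is *good* if it satisfies two conditions.

- **(P)** The fourth power of the passive field has integral at most $K$. In the first case, $[n_0]\ge c+\mu_+-\delta$ and $|[\psi_0^2]|\le\mu_++\delta$. In the second, $[n_{\pm1}]\ge c-\delta$ and $|[\psi_1\psi_{-1}]|\le\delta$.
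- **(A)** The fourth power of the active field has integral at most $K$, and $[n_m]\ge c-\delta$ for each active $m$.

On good blocks $[\mathsf M]\ge w-3\delta$, where

$$m_*:=w+(1-\sigma')c=\begin{cases}q-\mu_*+(1-2\sigma)\mu_+&\text{for }G_\perp,\\-\mu_*&\text{for }G_0.\end{cases}$$

The hypotheses of (a) say precisely that $m_*>0$.

**Lemma 2.** *For large $K$, any $s,\delta>0$ and small $h$, any $k$ given blocks all violate (P) with probability at most $e^{-\kappa k/h}$, for some $\kappa>0$. They all violate (A) with probability at most $e^{-(K/8-C)k/h}$, with $C$ independent of $K,s,\delta$.*

*Proof.* The measure is reflection positive. By the chessboard estimate [10], it suffices to bound $R=-h|\mathbb T|^{-1}\ln P(\mathcal A)$ from below, where $\mathcal A$ imposes a given violation on every block of the torus $\mathbb T$. The two ways of violating (A) may be treated separately.

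Let $Q=P(\cdot|\mathcal A)$, let $\gamma$ be the free field of unit mass, and let $\mathrm{Ent}$ denote relative entropy. Bounding the partition function below by Jensen's inequality, with a constant shift in $\mathcal M$, gives

$$R\ge|\mathbb T|^{-1}\Big(h\,\mathrm{Ent}(Q|\gamma)+E_Q\!\int(V-n)\Big)-\min V_c+3c-o(1).$$

Since $V-n\ge n^2/8-C$, the large-field violation has $R\ge K/8-C$.

Talagrand's inequality [11] provides a coupling $\Psi=\varphi+u$ with $\Psi\sim Q$, $\varphi\sim\gamma$ and $E\int(|\nabla u|^2+|u|^2)\le h\,\mathrm{Ent}(Q|\gamma)$. Suppose $R$ stays bounded along a sequence with $h\to0$. Then Lemma 1 applies and gives $[n_m]=c+[|u_m|^2]+o(1)$ in mean. This excludes $[n_m]<c-\delta$ in every block, so that violation has $R\to\infty$.

Lemma 1 also gives

$$R\ge|\mathbb T|^{-1}E\int\big(|\nabla u|^2+W(u)\big)-o(1).$$

If $R\to0$, then on a typical block $u$ approaches a constant in $\mathcal M$ in $H^1$. By Lemma 1 that block satisfies (P), so $R$ is bounded away from zero for violations of (P). ∎

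Let $X$ be the walk with generator $\Delta$, and $\mathbf E_x$ its expectation. The Brydges-Fröhlich-Spencer representation [12] reads

$$E[\chi(x)\chi(y)^\dagger|\text{passive}]=\frac h{\varepsilon^2}\int_0^\infty\!dT\,E\big[\mathbf E_x(1_{X_T=y}\mathcal W_T)\big|\text{passive}\big],\tag{2}$$

$$\mathcal W_T=\mathsf T\exp\Big(-\!\int_0^T\!\mathsf M(X_t)dt-I+\sigma'I^z\Big),\qquad I=\frac h{2\varepsilon^2}\iint_{[0,T]^2}1_{X_t=X_{t'}}\,dt\,dt'.$$

Here $\mathsf T$ is time ordering, and $I^z$ is $I$ with the Pauli matrix $\mathrm{diag}(1,-1)$ inserted at $t$ and $t'$. To obtain Eq. (2), move a large mass into the Gaussian part, Fourier transform the density-dependent weight, and apply the Feynman-Kac formula. Each active density is then increased by $h$ times the corresponding local time, and expanding Eq. (1) gives $\mathcal W_T$.

Divide time into unit windows. Let $I_j$ be the part of $I$ with both times in window $j$, and let $\mathcal U(t,t')$ be the ordered exponential of $-\mathsf M$ alone. Call a window *regular* if $I_j\ge c-\delta$ and, throughout it,

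$$\|\mathcal U(t,t')\|\le e^{\delta-(w-3\delta)(t'-t)}.$$

In any window $\|\mathcal U(t,t')\|\le e^{t'-t}$. Expand in powers of $I^z$. Each Pauli insertion costs at most a further factor $e^\delta$, so the series contributes at most $\exp(\sigma'e^{2\delta}I)$. Since $I\ge\sum I_j$, for small $\delta$ we obtain

$$\|\mathcal W_T\|\le e^{1-\delta I}\prod_j\Xi_j,\tag{3}$$

where $\Xi_j=e^{-m_*/2}$ for a regular window and $\Xi_j=e$ otherwise.

A window starting farther than $D$ from every bad block is regular with high probability. To check the condition on $I_j$, split the window into $1/h$ intervals. Their self-intersection terms are independent, with mean $h(c-o(1))$ and second moment $O(h^2)$, so the law of large numbers applies.

For the condition on $\mathcal U$, let $Y=\mathsf M-[\mathsf M]$, restricted to the nearby good blocks. Its $L^2$ norm is bounded in terms of $K$ and $D$. Heat-kernel bounds and Poincaré's inequality give

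$$\|e^{t\Delta}Y\|_\infty\le C\|Y\|_2\min(t^{-1/2},s/t).$$

The Markov property then bounds the second moment of $\int_0^1Y(X_t)dt$ by $C\|Y\|_2^2\,s\ln(1/s)$. Doob's inequality extends this to the supremum over the upper limit. The time integrals of $\|\mathsf M\|$ and $\|[\mathsf M]\|$ over the good blocks have bounded mean. Integrating by parts in Duhamel's formula therefore replaces $\mathsf M$ by $[\mathsf M]$, with an error that vanishes as $s\to0$. The remaining failure probability is that of travelling a distance $D$.

The factor $e^{-\delta I}$ controls the bad regions. Let $\mathcal B$ be the set of blocks within $2D$ of a bad block. If the walk spends time $T_z$ in block $z$, then $I\ge\frac h2\sum_zT_z^2$. Hence, for any $\lambda>0$,

$$\delta I\ge\sum_{z\in\mathcal B\text{ visited}}\Big(\lambda T_z-\frac{\lambda^2}{2\delta h}\Big).$$

We may thus kill the walk at rate $\lambda$ in $\mathcal B$, at a fixed price per visited block. Choose $D$ and $\lambda$ large in terms of $m_*$. For any $K$ and sufficiently small $s$, the killed weight of one window then has expectation at most $e^{-m_*/4}$, from every starting point.

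The number of successive unit displacements in a window has exponential moments, so we may also include a small exponential weight for it. Let $\mathcal L(\Gamma)$ be the length of the shortest route from $x$ to $y$ through a set $\Gamma$ of blocks. The Markov property and Eq. (3) give, for every field configuration,

$$\int_0^\infty\!dT\,\mathbf E_x\big(1_{X_T=y}\|\mathcal W_T\|\big)\le C\sum_{\Gamma\subset\mathcal B}e^{C_1|\Gamma|/h-\alpha\mathcal L(\Gamma)}.\tag{4}$$

The constants $\alpha>0$ and $C_1$ do not depend on $K$.

It remains to average over the field. Summing over ordered routes gives

$$\sum_\Gamma p^{|\Gamma|}e^{-\alpha'\mathcal L(\Gamma)}\le Ce^{-\alpha'|x-y|/2}\qquad(p\le\alpha'^2/C,\ \alpha'\le1).\tag{5}$$

Write $\mathcal B=\mathcal B_P\cup\mathcal B_A$ according to the violated condition. Apply Lemma 2 to a $5D$-separated subset of $\Gamma$. For large $K$,

$$P(\Gamma\subset\mathcal B_P)\le e^{-\kappa'|\Gamma|/h},\qquad P(\Gamma\subset\mathcal B_A)\le e^{-2(C_1+1)|\Gamma|/h}.$$

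Let $\mathcal E$ be the event that $|\Gamma|\le h^2\mathcal L(\Gamma)$ for all $\Gamma\subset\mathcal B_P$. It depends only on the passive field, so it can be inserted in Eq. (2). Eq. (5) with $\alpha'=h^2$ gives $P(\mathcal E^c)\le Ce^{-h^2|x-y|/2}$.

On $\mathcal E$, split $\Gamma=\Gamma_P\cup\Gamma_A$. For small $h$, the summand in Eq. (4) is at most

$$e^{-|\Gamma_P|/h-\alpha\mathcal L(\Gamma_P)/4}\;e^{C_1|\Gamma_A|/h-\alpha\mathcal L(\Gamma_A)/4}.$$

Eq. (5) now gives exponential decay of the average. Finally, $F_x-iF_y=\sqrt2(\psi_0^*\psi_1+\psi_0\psi_{-1}^*)$ is linear in $\chi$. Single-site moments are bounded uniformly in the volume by the chessboard estimate, so Cauchy-Schwarz handles the factors of $\psi_0$ and the event $\mathcal E^c$. This proves (a).

***Phase networks.*** Write $\psi_m=r_me^{i\theta_m}$. Given all amplitudes, the phases form three XY layers with couplings $2r_m(x)r_m(y)/h$, joined by a ferromagnetic term $\cos(\theta_1+\theta_{-1}-2\theta_0)$. Denote this conditional expectation by $\langle\cdot\rangle_r$.

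Ginibre's inequality [13] says that the expectation of any character $e^{ik\cdot\theta}$ is nonnegative and increases with every coupling. We may therefore discard the interlayer term and any edges. Write $\langle\cdot\rangle_\Lambda$ when only the edges in $\Lambda$, in one layer, are kept.

A *wire* is such a subgraph with two terminals $x,y$. Its *coherence* is $\langle\cos(\theta_x-\theta_y)\rangle_\Lambda$.

**Lemma 3.** *For each $\eta>0$ there is $\delta>0$ with the following property. Suppose the open bonds of a box in $\mathbb Z^2$ dominate Bernoulli percolation with parameter $1-\delta$. Suppose each open bond carries a wire of coherence at least $1-\delta$, and the wires meet only at terminals. Then the correlation between terminals $z,z'$ is at least a function $g_{zz'}\ge0$ of the open bonds. As the box grows, $\liminf Eg_{zz'}\ge\mathrm{const}\,(1+|z-z'|)^{-\eta}$.*

*Proof.* Call an even probability density $f$ on the circle *admissible* if $f(u-v)f(u+v)$ is a positive semidefinite kernel.

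For admissible bond weights, shifting their arguments by angles $\omega_e$ can only lower a two-point correlation. This is the argument of Ref. [14]. Take one unshifted and one shifted copy, and substitute $\theta=u-v$, $\theta'=u+v$. Each bond contributes its kernel at $(u_e-\omega_e/2,v_e-\omega_e/2)$, and the difference of the observables is $2\sin u_{zz'}\sin v_{zz'}$. The integral is nonnegative. By averaging over shifts, convolving bond weights with probability measures also lowers correlations.

Integrating out the interior of a wire gives an admissible $f$, since the same substitution produces $\exp(2\sum J_e\cos u_e\cos v_e)$. Cauchy-Schwarz for the kernel gives $\hat f(k+1)\hat f(k-1)\ge\hat f(k)^2\hat f(1)^2$. Hence $\hat f(k)\ge(1-\delta)^{k^2}$.

Let $f_\beta>0$ be the Villain weight, with $\hat f_\beta(k)=e^{-k^2/2\beta}$. As $\delta\to0$, $\hat f_\beta/\hat f\to\hat f_\beta$ in $\ell^1$. Thus $f_\beta$ is a convolution of $f$ with a probability density. We may replace every wire by $f_\beta$, and we let $g_{zz'}$ be the resulting correlation.

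Dilution is removed following the idea of Ref. [9]. The weight $f_\beta$ is admissible, as one sees by separating even and odd frequencies. So is $\kappa+(1-\kappa)f_\beta$, where $\kappa=\min f_\beta$ and densities have mean one. Convolving the latter with $(f_\beta-\kappa)/(1-\kappa)$ gives $f_{\beta/2}$.

The model with weight $\kappa+(1-\kappa)f_\beta$ is a mixture of diluted models. In it, each bond is conditionally open with probability at most some $p(\beta)<1$. Since $g_{zz'}$ increases with the open bonds, $Eg_{zz'}$ exceeds the undiluted correlation at $\beta/2$ once $1-\delta\ge p(\beta)$. Fröhlich and Spencer proved that this correlation has a power-law lower bound in infinite volume, with exponent tending to zero as $\beta\to\infty$ [6]. ∎

***Coherence between dense points.*** We now prepare the construction of wires. For a dyadic square $B$ of side $b$, let $\psi_B$ and $n_B$ be the averages of $\psi$ and $|\psi|^2$. Put

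$$c_B=\frac h{2\pi}\ln\frac b\varepsilon,\qquad A_B^2=n_B-c_B .$$

The quantity $A_B$ depends only on amplitudes. Call $B$ *depleted* if $|\psi_B|^2>A_B^2+h\ell^2$.

**Lemma 4.** *For a free field with any deterministic shift, $B$ is depleted with probability at most $\exp(-h^{-6})$.*

*Proof.* Divide $B$ into $k^2$ squares with $k\approx h^{-5}$. If this is impossible, then $c_B<h\ell^2$ and there is nothing to prove. Otherwise condition on their boundaries. The spatial variance $n_B-|\psi_B|^2$ is at least the mean of the $k^2$ independent spatial variances in these squares.

By Anderson's inequality we may take their means to be zero. The variances are then nonnegative, with expectation $c_B-O(h\ell)$ and bounded second moment. Their mean falls $h$ below its expectation with probability at most $\exp(-k^2h^2/C)$. ∎

We use two standard Gaussian facts, for concentric discs with fixed ratios of radii. They follow from discrete Green function estimates [15] and the Cameron-Martin formula.

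- **(F)** Conditioning a free field on the exterior of a disc adds a harmonic function to its mean. On a smaller disc, the oscillation of this function exceeds $t\sqrt h$ with probability at most $Ce^{-t^2/C}$.
- **(S)** Suppose a free field in a disc has mean within $t\sqrt h$ of a constant $H$ on a smaller disc. If $0\le f\le1$ depends on a still smaller disc, then $Ef\le e^{Ct^2}(E_Hf)^{1/2}$. Here $E_H$ has constant mean $H$.

A *link* is a pair of touching dyadic squares $B,B'$ with side ratio $1/2$, $1$ or $2$. Let $D_k$ be the disc of radius $kb$ about a site of $B$. Put $Q=D_{10}$ and $\Lambda=D_{20}$. The link is *tight* if

$$\langle\psi_B\psi_{B'}^*\rangle_\Lambda\ge\tfrac12(A_B^2+A_{B'}^2)-h\ell^2.\tag{6}$$

This is a property of the amplitudes in $\Lambda$. The phases have free boundary conditions.

**Lemma 5.** *Let $\psi$ be a free field in $D_{40}$ whose mean on $D_{30}$ is within $\ell^{0.6}\sqrt h$ of a constant $H$, with $|H|\le1/h$. Then the link fails to be tight with probability at most $e^{-\ell^{3/2}}$.*

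*Proof.* We first treat the field $P_0$ with zero boundary values on $\Lambda$. Its conditional phase law is exactly $\langle\cdot\rangle_\Lambda$. Let $\pi(r_Q)$ be its conditional probability of violating Eq. (6), given the amplitudes in $Q$.

Use lattice units, and let $G$ be the Green function of $\Lambda$. Let $e$ be the equilibrium potential of $Q$ and $\kappa=-\Delta e$ its equilibrium measure. If $Q$ has radius $R$, then $\kappa_x\le C/R$, $\sum\kappa_x\asymp1$, and [15]

$$C^{-1}\le G(x,y)\le C\ln\frac{CR}{1+|x-y|}\qquad(x,y\in Q).$$

Diagonalize $\sum|\nabla\psi|^2=\sum|z_i|^2$ and $\sum\kappa|\psi|^2=\sum\lambda_i|z_i|^2$ simultaneously. The nonzero $\lambda_i$ are eigenvalues of the stochastic matrix $G\kappa$ on $Q$. Thus $\lambda_0=1$, with mode proportional to $e$. The lower bound on $G$ gives $\lambda_i\le1-1/C$ for $i\ge1$. The upper bound gives $\sum\lambda_i^2\le C$.

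Tilt $P_0$ by $\exp(\tau\sum\kappa|\psi|^2/h)$ with $\tau=1-h^3$, and call the result $\nu$. The tilt depends only on $r_Q$, so it does not change $\pi$. Under $\nu$, the $z_i$ are independent with variances $h/(1-\tau\lambda_i)$. Consider

$$Z=\tfrac12(n_B+n_{B'})-\mathrm{Re}\,\psi_B\psi_{B'}^*.$$

This nonnegative quadratic form ignores $z_0$, because $e=1$ on $Q$. Its Hilbert-Schmidt norm in the variables $z_i$ is bounded, since $G^2$ has bounded average on $B\cup B'$. Its $P_0$ mean is $\frac12(c_B+c_{B'})+O(h)$. The tilt changes that mean by $O(h)$, by Cauchy-Schwarz and $\sum\lambda_i^2\le C$. Hence

$$E_\nu\exp\frac{Z-(c_B+c_{B'})/2}{Ch}\le C.$$

Conditional Jensen's inequality gives $E_\nu\pi\le Ce^{-\ell^2/C}$.

Next let the field in $\Lambda$ have a constant mean $H'$, with $|H'|\le2/h$. On $Q$ it has the same law as $P_0$ shifted by $H'e$. The density of this shifted field relative to $\nu$ has second moment at most

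$$Ch^{-3}\prod_{i\ge1}(1-\tau^2\lambda_i^2)^{-1}\le Ch^{-3}.$$

So $\pi$ has expectation at most $e^{-\ell^2/C}$ for this field too.

Now take the field in $D_{40}$ with constant mean $H$, rotated so that $H\ge0$. Condition on the exterior of $\Lambda$ and use (F) and (S) with $t=\ell^{0.8}$. This gives $E_H\pi\le e^{-\ell^{1.6}/C}$.

It remains to compare $\pi$ with the actual failure probability. By Ginibre's inequality, the logarithm of the $P_0$ amplitude density has nonnegative mixed derivatives, so it satisfies the FKG condition. Given the amplitudes outside $\Lambda$, the $P_H$ amplitude density differs from it by a ratio of XY partition functions. That ratio increases with each amplitude in $\Lambda$, again by Ginibre's inequality.

At fixed $r_Q$, Eq. (6) is an increasing event. The FKG inequality therefore bounds its $P_H$ failure probability by $E_H\pi$. A final use of (S), with $t=\ell^{0.6}$, proves the lemma. ∎

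Call layer $0$ *ordered* if $c<c_n$, and layer $1$ ordered if $c<c_s$. Choose $a>0$ so that $|u_m|\ge4a$ on $\mathcal M$ in the ordered layers. Fix a dyadic length $\rho\asymp h^{3/4}$.

A site $x$ is a *contact* if, in each ordered layer and at every scale $b=2^{-j}\rho\ge\varepsilon$:

- every square of side $b$ within $10^4b$ of $x$ has $A_B\ge(a+h^{5/8}j)/40$;
- every link of that scale at distance between $100b$ and $10^4b$ from $x$ is tight.

**Lemma 6.** *Consider a free field in a disc of radius $10^5\rho$. Suppose that on the inner half its mean is within $\ell^{0.55}\sqrt h$ of a constant $H$, with $a\le|H_m|\le h^{-1/2}$ in the ordered layers. With probability $1-o(1)$, the central $\rho$-square contains a contact.*

*Proof.* We plant a thick point, as in Kahane's second-moment method [16]. Let $G$ be the Green function of the disc. Obtain $P_x$ by adding $h^{5/8}G(x,\cdot)H_m/|H_m|$ to each ordered layer.

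The densities of $P_x$ and $P_{x'}$ relative to the original law have inner product at most $\exp(4h^{1/4}G(x,x'))$. Its average over $x,x'$ in the central square tends to one, since the singularity of $G$ is logarithmic. The average of the $P_x$ is therefore within $o(1)$ of the original law in total variation. It suffices to show that $x$ is a contact under $P_x$.

At scale $j$, the component of $\psi_B$ along $H_m$ has mean at least $a-o(1)+h^{5/8}j/10$ and variance at most $Ch(1+j)$. It falls below $a/2+h^{5/8}j/20$ with probability at most $\exp(-h^{-3/8}/C)$. Lemma 4 then gives the bound on $A_B$.

On each required $D_{40}$, the planted function is harmonic with oscillation $O(h^{5/8})$. Thus (F) and Lemma 5 give tightness, with failure probability smaller than any power of $h$. There are only $O(1/h)$ squares and links to check. ∎

***Order below the transitions.*** We return to the interacting gas and introduce a coarse lattice $L\mathbb Z^2$. For each vertex $z$, choose an independent uniform point $y_z$ in the square of side $L/10$ about $z$. Join neighbouring points by a staircase of three axis-parallel segments. Its transverse step is placed independently and uniformly in the middle third of the bond.

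Let $\mathcal S$ be the square of side $10L$ centred on one bond. All smaller squares mentioned below are concentric with it.

**Lemma 7.** *Give the gas in $\mathcal S$ arbitrary boundary values bounded by $\varepsilon^{-3}$. There is a coupling $\Psi=\varphi+v$, with $\varphi$ the centred free field in $\mathcal S$, such that $v$ is tight in $C^{0.7}$ on the $9L$-square. With probability tending to one as $h\to0$ and then $L\to\infty$, the ordered layers satisfy $|v_m|\ge2a$ within distance $\sqrt h$ of the staircase. Both statements are uniform in the boundary values.*

*Proof.* Drive the Langevin equations for $\Psi$ and $\varphi$ with the same noise, as in stochastic quantization [17], and take a stationary joint law. Then

$$\partial_tv=\Delta v-V'(\varphi+v),\qquad\mathrm{Re}\,v^\dagger V'(\varphi+v)\ge\tfrac14|v|^4-C(1+|\varphi|^4),$$

where $V'=\partial V/\partial\Psi^\dagger$. Stationarity and convexity show that $Y=E|v|^{2p}$ satisfies $\Delta Y\ge Y^{1+1/p}/C-C$.

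Compare $Y$ with the supersolution $C+C\sum_i(\varepsilon+d_i)^{-6p}$, where $d_i$ are the distances to the four sides. This bounds every moment of $v$ at distance at least one from the boundary. Retaining the gradient term for $p=1$ bounds $E\int|\nabla v|^2$ on interior unit blocks. These bounds are independent of $L$.

For a smooth interior cutoff $\zeta$, we have $\partial_t(\zeta v)=(\Delta-1)\zeta v+f$ with $E\|f\|_2^2\le C_L$. Duhamel's formula and Plancherel's identity give $E\|\zeta v\|_{H^{7/4}}^2\le C_L$. Thus the interpolated $v$ is tight in both $H^1$ and $C^{0.7}$. Let $u$ be any subsequential limit in law.

For smooth compactly supported $f$, translation invariance of Lebesgue measure gives

$$E\exp\big(-[S(\Psi+f)-S(\Psi)]/h\big)=1.$$

Markov's inequality and Lemma 1 imply that $u$ almost surely minimizes $\mathcal H(u)=\int(|\nabla u|^2+W(u))$ under compactly supported changes.

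Fix $u_*\in\mathcal M$. Interpolating to $u_*$ across a unit collar bounds the expected energy of the $8L$-square by $CL$. With high probability, therefore, some square of side between $6L$ and $8L$ has boundary line energy at most a constant $e$ independent of $L$.

We construct a competitor in this square. Tile it with cells of side about $R$, and use $u_*$ in the interior cells. On each cell edge ending at a boundary point $p$, move from $u(p)$ to $\mathcal M$ over unit length. Then travel within the connected manifold $\mathcal M$ to $u_*$. The line energy of this edge is at most $C/R+C_e\,\mathrm{dist}(u(p),\mathcal M)^2$. The distance exceeds $1/R$ at no more than $C_{e,R}$ of the points $p$.

Extend the data $f$ on each boundary cell radially, with a linear cutoff in a unit core. This costs at most

$$CR\ln R\oint|f'|^2+CR\oint W(f)+C_e .$$

The total is at most $C_eL\ln R/R+C_{e,R}$. Taking $L$ and then $R$ large shows that the energy of $u$ in the $6L$-square is $o(L)$ in probability.

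Each staircase segment has an independent transverse coordinate with density $O(1/L)$. By Fubini's theorem its line energy is $o(1)$ in probability. A small line energy keeps $u$ uniformly close to $\mathcal M$. Uniform convergence transfers the conclusion to $v$. ∎

We now define the percolation. For each coarse vertex $z$, select the first contact $x_z$ in the $\rho$-square containing $y_z$, if one exists. Move the staircase ends to these contacts.

Starting $1000$ lattice steps from either end, cover the route by dyadic squares $B_1,\dots,B_N$. At each point use the largest dyadic side not exceeding $\min(\rho,d/1000)$, where $d$ is the distance to the nearer contact. Consecutive squares form links, and $B_1,B_N$ are single sites.

The wire consists of the link discs $\Lambda$ and the two straight end paths. The four wires at a contact leave in four narrow, disjoint sectors. Different wires therefore meet only at contacts.

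Declare a bond *open* if all of the following hold.

- Both contacts exist.
- The wire has coherence at least $1-\delta$ in every ordered layer.
- $|\Psi|\le1/\varepsilon$ on the bond's $3L$-square.
- An independent coin with failure probability $\delta_1$ succeeds.

We claim that for large $L$ and small $h$, a bond is open with probability at least $1-2\delta_1$, given the states of all bonds farther than $10L$ away.

First we control the boundary of $\mathcal S$ under this conditioning, also fixing the distant staircases. In the region of an open bond, $|\Psi|\le1/\varepsilon$. At any other site, the coins ensure that the single-site conditional law is at most $\delta_1^{-C}$ times the Gibbs one. Integration by parts in that Gibbs law gives

$$\varepsilon^2E|\Psi(x)|^4\le2\Big|\sum_{y\sim x}\Psi(y)\Big|\,E|\Psi(x)|+6h.$$

Thus $m=\max_xE|\Psi(x)|$, which is finite on the torus, satisfies $m\le C(m/\varepsilon^2)^{1/3}+C/\varepsilon$. Hence $m\le C/\varepsilon$. With probability $1-o(1)$, all boundary values are at most $\varepsilon^{-3}$, and Lemma 7 applies.

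Next we transfer the Gaussian estimates. Given the exterior of a domain $D$, let $\mathsf H$ be the harmonic extension of the boundary values. Since $V\ge-C$, Jensen's inequality bounds the density of the gas relative to the free field by

$$\exp\Big(\frac Ch\int_D(1+|\mathsf H|^4)\Big).\tag{7}$$

Consider all discs of radius $40\rho$ or $10^5\rho$ centred on $\rho$-squares in the $4L$-square. There are polynomially many in $1/h$. The contribution of $v$ to the oscillation of $\mathsf H$ is $O(\rho^{0.7})=o(\sqrt h)$. The contribution of $\varphi$ is controlled by (F), and its value at each centre has variance $O(h\ell)$. Gaussian moments and $\rho^2\asymp h^{3/2}$ also give $\int_D|\mathsf H|^4\le h$ simultaneously, with probability $1-o(1)$.

Eq. (7) is then bounded by a constant. By Lemma 5, all links of scale $\rho$ are tight with probability $1-o(1)$. On the event in Lemma 7, Lemma 6 supplies both contacts. Moreover, $|\psi_B|\ge a$ on all $\rho$-squares of the route, and $|\Psi|\le1/h$ on the $4L$-square, with probability $1-o(1)$.

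Let $\mathcal D$ be the event that some dyadic square of side at most $\rho$ in the $3L$-square is depleted. Apply Eq. (7) to the $4L$-square, followed by Lemma 4. This gives

$$P(\mathcal D,\ |\Psi|\le1/h\text{ there})\le C_L\,\varepsilon^{-2}\exp(C_Lh^{-5}-h^{-6}).$$

The bond states depend only on amplitudes and auxiliary variables, so the conditional phase law is still $\langle\cdot\rangle_r$. With probability $1-o(1)$, we therefore have both $\langle1_{\mathcal D}\rangle_r\le e^{-h^{-5}}$ and $A_B\ge a/2$ on the $\rho$-squares of the route.

Fix amplitudes with these properties and an ordered layer. Put $m_i=\psi_{B_i}/A_{B_i}$. There are $N=O(1/h)$ squares, and

$$\Sigma:=\sum_i\frac{h\ell^2}{A_{B_i}^2}\le Ch\ell^2\Big(\frac L\rho+\sum_{j\ge0}\frac1{(a+h^{5/8}j)^2}\Big)\longrightarrow0.\tag{8}$$

The growth of the amplitude near each contact is what makes the sum over scales small.

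Divide the links into a bounded number of classes, each with disjoint discs. For one class let $X=\prod m_im_{i+1}^*$. Both $X$ and $|X|^2$ are positive combinations of characters. Ginibre's inequality and Eq. (6) give

$$\langle X\rangle_{\rm wire}\ge\prod\Big(1-\frac{h\ell^2}{A_{B_i}A_{B_{i+1}}}\Big)\ge1-C\Sigma.$$

Off $\mathcal D$ we have $|m_i|^2\le1+h\ell^2/A_{B_i}^2$, and always $|m_i|^2\le1+c/A_{B_i}^2\le C$. Using Ginibre's inequality in the other direction,

$$\langle|X|^2\rangle_{\rm wire}\le\langle|X|^2\rangle_r\le e^{C\Sigma}+C^Ne^{-h^{-5}}=1+o(1).$$

Thus $X\to1$ in mean square for every class. The product over classes has the same argument as $m_1m_N^*$, so the phases at $B_1$ and $B_N$ agree in probability. The two end paths have bounded length and couplings at least $1/(Ch)$. The wire therefore has coherence $1-o(1)$, which proves the claim.

By the Liggett-Schonmann-Stacey theorem [18], this conditional bound implies domination of Bernoulli percolation with parameter $1-\delta$, once $\delta_1$ is small. The parameters are chosen in the order $\delta,\delta_1,L,h$, and Lemma 3 applies.

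Contacts have amplitude at least $a/40$, and all phase correlations are nonnegative. Summing over the possible positions of two contacts gives

$$\sum_{x,y}G_0(x-y)\ge\frac{Eg_{zz'}}C,\qquad\sum_{x,y}G_\perp(x-y)\ge\frac{Eg_{zz'}^2}C\ge\frac{(Eg_{zz'})^2}C.$$

The second bound holds for $c<c_s$. It uses the term $\psi_0^*\psi_1$ in the transverse spin, whose correlation factorizes once the layers are decoupled.

The number of terms is independent of $z-z'$. Reflection positivity through sites and bonds shows that $G(r,0)$ is nonincreasing and bounds $|G(r,r')|$, for either correlation. Applying Lemma 3 with exponent $\eta/2$ now proves (b). ∎

***Spin/mass superfluid phase diagram.*** Ref. [2] uses the grid spacing $\Delta x=\sqrt{2\pi\hbar^2/Mk_BT}$, for which

$$c=\frac{\mathcal T}{2\pi}\ln\frac{\mathcal T}{4\pi\tilde g}.$$

Let $\tilde g\to0$ with $\mathcal T\ln(1/\tilde g)$ in any fixed compact interval of $(0,\infty)$. The theorem confines the changes between exponential decay and algebraic order to

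$$\boxed{\mathcal T_n=\frac{\pi+o(1)}{(2-|g_s|/g_n)\ln(1/\tilde g)},\qquad\frac{\mathcal T_s}{\mathcal T_n}=1-\frac q{q_0}+o(1).}$$

The phase with mass order alone therefore occupies a fraction $q/q_0$ of the temperature range below $\mathcal T_n$. Multiplying the grid spacing by a constant changes neither formula.

The linear law observed in Refs. [2,3] is exact in this limit, and its slope is now determined. The single-vortex argument of Ref. [2], with the zero-temperature stiffness, gives $\mathcal T_s=(\pi/4)(1-q/q_0)$. This overestimates $\mathcal T_s$ by a factor of order $\ln(1/\tilde g)$, because thermal fluctuations deplete the spin condensate first. Also, $\mathcal T_n$ is independent of $q$ to leading order. Its rise with $q$ in simulations is thus a correction to the weak-coupling limit.

***Discussion.*** We have established three phases of the easy-plane gas and the leading asymptotics of both boundaries. The range $\sigma\le1/2$ includes the value $0.1$ used in Ref. [2].

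The theorem concerns correlations of the nearest-neighbour classical-field model. It does not prove the universal jump of the superfluid densities, resolve the narrow critical windows, or control the approximation of the quantum gas by a classical field. The convergence is not quantified at the couplings used in simulations.

The limit is also taken at fixed $q>0$. At $q=0$ the symmetry is non-abelian, and simulations suggest that there is no transition [1,2], in line with the recent proofs of exponential decay in $O(N)$ models [19]. How the two boundaries behave when $q$ and $\tilde g$ vanish together is not determined here.
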